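\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\caX}{\mathcal X}
\newcommand{\caP}{\mathcal P}
\newcommand{\caH}{\mathcal H}
\newcommand{\caG}{\mathcal G}
\newcommand{\loc}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Propagation of mixtures and the classification\\ of hidden parameter models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider conservative models of mass transport on a finite graph with a one-parameter family of invariant product measures. Giardin\`a, Redig and van Tol proved that generalized KMP and harmonic models map products of equilibrium marginals to mixtures of such products. We give necessary and sufficient conditions for this property. For continuous or discrete Gamma marginals, it holds if and only if the time-reversed process is a linear exchange model. The reversible models are then given by a L\'evy--Khintchine formula, with one finite measure on $[0,\infty]$ per edge. A point mass at $0$ gives the harmonic model and a point mass at $1$ gives the KMP model. All these models have non-equilibrium steady states which are mixtures of product measures. For arbitrary marginals, propagation of mixtures is equivalent to a complete monotonicity condition. If the hidden parameters obey a maximum principle, the only further reversible models are stirring and a class with Poisson marginals. An explicit model shows that this last hypothesis cannot be removed.
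\end{abstract}

\section{Introduction}

The steady state of the boundary driven KMP chain is a mixture of products of exponential distributions, whose random parameters are the stationary state of an auxiliary Markov process \cite{DFG}. For the harmonic chain the steady state is also a mixture, and the mixing measure is the ordered Dirichlet distribution \cite{CFFGR}. In \cite{GRT}, Giardin\`a, Redig and van Tol explained both facts by \emph{propagation of mixtures}. They showed that on any graph the generalized KMP and harmonic models preserve the set of mixtures of products of equilibrium marginals. The parameters evolve as a Markov process, the \emph{hidden parameter model}. Their proofs rest on polynomial duality, and they regard duality as the reason for the phenomenon.

Later work has enlarged the list of examples. Kim, Quattropani and Sau \cite{KQS} introduced exchange models driven by an arbitrary measure on $2\times2$ stochastic matrices, and associated to each of them a hidden model by transposing the matrices. These hidden models are the main tool in the spectral gap results of \cite{KQS,CQS}. Van Tol \cite{vT} proved propagation of mixtures for harmonic models with asymmetric edge weights without using duality, and constructed further asymmetric models whose steady state is a mixture. A multispecies version appears in \cite{CFG}. As far as we know, all existing results on propagation of mixtures give sufficient conditions.

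In this paper we determine which models propagate mixtures. We assume no duality, no scale invariance and no particular form of the rates.
\begin{enumerate}
\item For the marginals of \cite{GRT}, a model propagates mixtures if and only if each edge of its \emph{time reversal} is a linear exchange model (Theorem \ref{thm:main}). The same holds for arbitrary marginals if the hidden parameters are required to stay within their initial range.
\item We list all the reversible models with this property (Theorem \ref{thm:class}). The KMP and harmonic generators span two extreme rays of a cone whose extreme rays are indexed by $[0,\infty]$. The results of \cite{GRT} on propagation and on driven steady states extend to the whole cone, with site-dependent shape parameters (Theorem \ref{thm:ness}). The inclusion process and the Brownian energy process lie outside it.
\item For arbitrary marginals we give a criterion which does not use the range condition (Proposition \ref{prop:cm}). We also construct a reversible model which propagates mixtures although it does not preserve polynomials (Theorem \ref{thm:beyond}). Hence hidden parameter models are not always a consequence of polynomial duality.
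\end{enumerate}

Three ingredients have predecessors. The equivalence between complete monotonicity and the existence of a Laplace dual is due, for one-dimensional processes, to Foucart and Vidmar \cite{FV}. Franceschini, Gon\c calves, Hayashi and Sasada \cite{FGHS} proved that degree-preserving dynamics have marginals with quadratic variance function, and the first step in the proof of Theorem \ref{thm:class} is a variant of their argument. Finally, $SL(2,\R)$-invariant integral kernels with an arbitrary function of a cross-ratio are standard in high energy physics \cite[Appendix B]{BMR}. The densities in Section \ref{sec:cross} have this form. What we prove is that propagation of mixtures and reversibility force it.

Section \ref{sec:setting} fixes the setting. Section \ref{sec:general} contains the characterization by time reversal. Section \ref{sec:rev} treats reversible models and their driven versions, and Section \ref{sec:beyond} contains the model without polynomial duality.

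\subsection{General structure of the models}\label{sec:setting}

Let $(V,E)$ be a finite connected graph. The state space is $\Omega=\caX^V$, with $\caX=[0,\infty)$ (continuous models) or $\caX=\N=\{0,1,\dots\}$ (discrete models). We write $|x|=\sum_ix_i$. To treat both cases together we put
\[
\begin{array}{llll}
\text{continuous:}& e_\beta(y)=e^{-\beta y},& \beta\in I=(0,\infty),& d_k(y)=y^k/k!,\\[2pt]
\text{discrete:}& e_\beta(y)=(1-\beta)^y,& \beta\in I=(0,1],& d_k(y)=\binom yk .
\end{array}
\]
For $\beta\in I^V$ and $\xi\in\N^V$, the functions $e_\beta$ and $d_\xi$ on $\Omega$ are the corresponding products over sites. In both cases
\begin{equation}\label{eq:expand}
e_\beta=\sum_\xi(-\beta)^\xi d_\xi,\qquad \sum_{|\xi|=n}d_\xi(x)=d_n(|x|).
\end{equation}
We denote by $\caP_n$ the polynomials of degree at most $n$, and by $\caH_n$ the span of the $d_\xi$ with $|\xi|=n$.

Each site carries a measure $m_i$ with support $\caX$, such that $Z_i(\beta)=\int e_\beta\,dm_i<\infty$ for $\beta\in I$. With $m=\bigotimes_im_i$ and $Z(\beta)=\prod_iZ_i(\beta_i)$, the products of equilibrium marginals are
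\[
\nu_\beta=\frac{e_\beta}{Z(\beta)}\,m,\qquad\beta\in I^V .
\]
Two choices are special. In both, $\alpha_i>0$ and site $i$ has mean $\alpha_i\theta_i$.
\begin{itemize}
\item The \emph{Gamma family} has $Z_i(\beta)=\beta^{-\alpha_i}$. The marginals are Gamma distributions with $\theta=1/\beta$, or negative binomial distributions with $\theta=1/\beta-1$. The setting of \cite{GRT} is $\alpha_i\equiv2s$.
\item The \emph{Poisson family} is discrete, with $Z_i(\beta)=e^{\alpha_i(1-\beta)}$ and $\theta=1-\beta$.
\end{itemize}
For these families we also write $\nu_\theta$, and $\caG f(\theta)=\int f\,d\nu_\theta$ is the intertwiner. Replacing every $m_i$ by $C_ie_{\beta_0}m_i$ acts affinely on the parameter and does not change the time reversal of a mass-conserving process. We use the same two names for such tilted families and compute with the untilted ones.

A Markov semigroup is \emph{conservative} if it preserves $|x|$. It is \emph{Feller} if it acts as a strongly continuous semigroup on $C(\{|x|\le r\})$ for every $r$.

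\begin{assumption}
The semigroup $S(t)$ of the model is conservative, and it has a conservative Feller time reversal $\hat S(t)$:
\[
\int f\,S(t)g\,dm=\int g\,\hat S(t)f\,dm\qquad(f,g\ge0).
\]
Polynomials belong to the domain of the generator $\hat L$ of $\hat S(t)$, and on polynomials $\hat L=\sum_{ij\in E}\hat L_{ij}$. Here $\hat L_{ij}$ acts on $(x_i,x_j)$, and is the generator of a conservative Feller semigroup on $\caX^2$ with the polynomials in its domain.
\end{assumption}

Edge weights are absorbed in $\hat L_{ij}$. For discrete models the regularity requirements are automatic.

We say that the model \emph{propagates mixtures} if for all $\beta\in I^V$ and $t\ge0$ there is a probability measure $Q_t(\beta,\cdot)$ on $I^V$ with
\begin{equation}\label{eq:prop}
\nu_\beta S(t)=\int\nu_{\beta'}\,Q_t(\beta,d\beta').
\end{equation}
The \emph{maximum principle} holds if $Q_t(\beta,\cdot)$ is always carried by $[\min\beta,\max\beta]^V$.

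\section{Propagation of mixtures and time reversal}\label{sec:general}

\subsection{A criterion for arbitrary marginals}

A continuous function $f$ on $\Omega$ is \emph{completely monotone} if $(-1)^n\Delta_{h_1}\cdots\Delta_{h_n}f\ge0$ for all $n\ge0$ and $h_k\in\Omega$, where $\Delta_hf=f(\cdot+h)-f$. By the theorems of Bernstein and Hausdorff \cite[Chapter 4]{BCR}, this holds if and only if $f=\int e_{\beta'}R(d\beta')$ for a finite measure $R$ on $\bar I^V$. The measure $R$ is unique.

\begin{proposition}\label{prop:cm}
The model propagates mixtures if and only if $\hat S(t)e_\beta$ is completely monotone for all $t\ge0$ and $\beta\in I^V$. In that case
\begin{equation}\label{eq:R}
\hat S(t)e_\beta=\int e_{\beta'}\,R_t(\beta,d\beta'),\qquad Q_t(\beta,d\beta')=\frac{Z(\beta')}{Z(\beta)}R_t(\beta,d\beta'),
\end{equation}
where $R_t(\beta,\cdot)$ is a probability measure carried by $\{\min\beta'\ge\min\beta\}$. The kernels $Q_t$ are unique and form a Markov transition function.
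\end{proposition}

\begin{proof}
The measure $\nu_\beta S(t)$ has density $\hat S(t)e_\beta/Z(\beta)$ with respect to $m$. So \eqref{eq:prop} is equivalent to \eqref{eq:R} holding $m$-almost everywhere. It then holds everywhere. Indeed, in the continuous case the integral is monotone in $x$ and finite on a dense set, hence continuous on the open orthant, and the boundary is reached by monotone convergence. Taking $x=0$ shows that $R_t(\beta,\cdot)$ has mass one. Thus $\hat S(t)e_\beta$ is completely monotone.

Conversely, let $R_t(\beta,\cdot)$ represent $\hat S(t)e_\beta$. Conservation gives $\hat S(t)e_\beta(x)\le e_{\min\beta}(|x|)$. Taking $x=r\delta_i$ with $r\to\infty$ shows that $\beta_i'\ge\min\beta$ almost surely. So $R_t(\beta,\cdot)$ is carried by $I^V$. Integrating against $m$ shows that $Q_t(\beta,\cdot)$ has mass one.

The kernel $R_t$ is weakly continuous in $\beta$ because its Laplace transform is continuous in $\beta$. The Chapman--Kolmogorov equation follows from uniqueness.
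\end{proof}

\subsection{Exchange models}

For $(u,v)\in[0,1]^2$ let
\[
T=T_{uv}=\begin{pmatrix}1-u&v\\u&1-v\end{pmatrix},\qquad
T^\top\beta=\big((1-u)\beta_1+u\beta_2,\;v\beta_1+(1-v)\beta_2\big).
\]
A column-stochastic matrix $M$ defines a conservative Markov operator $P_M$. In the continuous case $P_Mf(x)=f(Mx)$. In the discrete case the particles move independently, from $i$ to $j$ with probability $M_{ji}$. In both cases $P_Me_\beta=e_{M^\top\beta}$, and therefore $P_M\caH_n\subset\caH_n$.

A \emph{L\'evy functional} is a functional on $C^1([0,1]^2)$ of the form
\begin{equation}\label{eq:levy}
\Lambda h=a\,\partial_uh(0)+b\,\partial_vh(0)+\int\big(h-h(0)\big)\,d\mu ,
\end{equation}
where $a,b\ge0$ and $\mu$ is a measure on $[0,1]^2\setminus\{0\}$ with $\int(u+v)\,d\mu<\infty$. The associated \emph{exchange generator} on two sites is
\[
Lf(x)=\Lambda\big[P_{T_{uv}}f(x)\big].
\]
The continuous models with $a=b=0$ are those of \cite{KQS}. For discrete models, $a$ and $b$ are jump rates of independent walkers. We write $T_{ij}$ for $T_{uv}$ acting on the coordinates $i,j$.

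\begin{lemma}\label{lem:exchange}
A sum of exchange generators over the edges determines a unique conservative Feller semigroup. It has the form $\E P_{M_t}$ for random column-stochastic matrices $M_t$.
\end{lemma}

\begin{proof}
The sum $L$ preserves the finite-dimensional spaces $\caP_n$, so the semigroup must equal $e^{tL}$ on polynomials. If all the measures $\mu$ are finite and $a=b=0$, take for $M_t$ the product of the matrices applied up to time $t$.

In general, restrict $\mu$ to $\{u+v>1/k\}$ and replace the drift by the jump measure $ka\,\delta_{(1/k,0)}+kb\,\delta_{(0,1/k)}$. As $k\to\infty$ the generators converge to $L$ on each $\caP_n$. The laws of $M_t$ have a weak limit point by compactness, so $e^{tL}=\E P_{M_t}$ on polynomials. The Weierstrass theorem extends this to a Feller semigroup.
\end{proof}

Let $A$ be a linear operator which preserves every $\caH_n$. We define $A^\flat$ on polynomials in $\beta\in\R^V$ by
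\begin{equation}\label{eq:flat}
\sum_{|\xi|=n}\beta^\xi\,Ad_\xi=\sum_{|\xi|=n}(A^\flat\beta^\xi)\,d_\xi .
\end{equation}
On each $\caH_n$ this is a transposition of matrices. In particular $P_M^\flat g(\beta)=g(M^\top\beta)$.

\begin{lemma}\label{lem:flat}
Let $A$ be a conservative Markov operator which preserves every $\caP_n$. Then $A$ preserves every $\caH_n$, and $A^\flat$ commutes with the substitutions $\beta\mapsto c\beta+c'\one$, $c\ne0$.
\end{lemma}

\begin{proof}
For $|\xi|=n$, \eqref{eq:expand} gives $0\le Ad_\xi(x)\le d_n(|x|)$. An element of $\caP_n$ with this bound lies in $\caH_n$. In the continuous case this follows by letting $x\to0$. In the discrete case the polynomial vanishes on $\{|x|<n\}$, and the matrix $d_\xi(x)$ is triangular with unit diagonal.

By definition $A^\flat$ preserves homogeneous polynomials of each degree, so it commutes with dilations. Next, $A$ commutes with multiplication by $|x|$. We have $|x|d_\xi=\sum_i(\xi_i+1)d_{\xi+\delta_i}$, with an extra term $|\xi|d_\xi$ in the discrete case. Hence $A$ commutes with $d_\xi\mapsto\sum_i(\xi_i+1)d_{\xi+\delta_i}$. The transpose of this map is $\sum_i\partial_{\beta_i}$, which generates the translations along $\one$.
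\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[a)] The model propagates mixtures and the maximum principle holds.
\item[b)] The model propagates mixtures and $\hat S(t)\caP_n\subset\caP_n$ for all $n$ and $t$.
\item[c)] On polynomials, every $\hat L_{ij}$ is an exchange generator.
\end{itemize}
If $\Lambda_{ij}$ are the L\'evy functionals in c), the hidden parameter model has generator
\begin{equation}\label{eq:hidden}
\loc g(\beta)=\frac1{Z(\beta)}\sum_{ij\in E}\Lambda_{ij}\big[(Zg)(T_{ij}^\top\beta)\big],\qquad g\in C^1 .
\end{equation}
For the Gamma and Poisson families, propagation of mixtures implies the maximum principle. For these families it is therefore equivalent to c).
\end{theorem}

\begin{proof}
\emph{Step 1: a) implies b).} We only use that $\max\beta'\le C\max\beta$ almost surely under $R_t(\beta,\cdot)$, for some constant $C$. Take $\beta=\varepsilon\sigma$ with $\sigma\in(0,1]^V$, and let $\varepsilon\to0$. By \eqref{eq:expand} and \eqref{eq:R}, the function $\hat S(t)e_{\varepsilon\sigma}$ is an element of $\caP_n$ plus a pointwise error $O(\varepsilon^{n+1})$. Let $\lambda$ be a finitely supported signed measure on $\Omega$ which annihilates $\caP_n$. Then
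\[
\sum_k(-\varepsilon)^k\sum_{|\xi|=k}\sigma^\xi\,\lambda\big(\hat S(t)d_\xi\big)=O(\varepsilon^{n+1}).
\]
As $\sigma$ is arbitrary, $\lambda(\hat S(t)d_\xi)=0$ for $|\xi|\le n$. As $\lambda$ is arbitrary, $\hat S(t)d_\xi\in\caP_n$.

\emph{Step 2: b) implies a).} By Lemma \ref{lem:flat}, the function $f_n=\sum_{|\xi|=n}\beta^\xi\hat S(t)d_\xi$ lies in $\caH_n$. It satisfies $0\le f_n(x)\le(\max\beta)^nd_n(|x|)$. So $f_n(r\delta_i)=c_nd_n(r)$ with $0\le c_n\le(\max\beta)^n$. At $x=r\delta_i$, equation \eqref{eq:R} reads
\[
\int e_{\beta_i'}(r)\,R_t(\beta,d\beta')=\sum_n(-1)^nc_nd_n(r).
\]
Thus $c_n$ is the $n$-th moment of $\beta_i'$, and $\beta'_i\le\max\beta$ almost surely. The lower bound is in Proposition \ref{prop:cm}.

\emph{Step 3: under b), each edge preserves degrees.} The generator $\hat L$ preserves $\caP_n$. Write $h^n_{ik}(x_i,x_k)=\hat L_{ik}x_i^n$. Then $\sum_{k\sim i}h^n_{ik}(x_i,x_k)\in\caP_n$. Subtracting the value at $x_k=0$ gives
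\begin{equation}\label{eq:diff}
h^n_{ik}(x_i,x_k)-h^n_{ik}(x_i,0)\in\caP_n\qquad\text{for every edge } ik .
\end{equation}
Fix an edge and call it $12$. Apply \eqref{eq:diff} with $i=2$, $k=1$ and $x_2=0$. Since the empty configuration is absorbing, $(\hat L_{12}x_2^j)(x_1,0)$ is a polynomial of degree at most $j$.

Now $\hat L_{12}$ commutes with multiplication by $r=x_1+x_2$, and $x_1^n=(r-x_2)^n$. Hence $h^n_{12}(x_1,0)$ has degree at most $n$, and \eqref{eq:diff} gives $\hat L_{12}x_1^n\in\caP_n$. The monomials $r^kx_1^j$ span all polynomials in $x_1,x_2$, so $\hat L_{12}$ preserves every $\caP_n$.

Apply Lemma \ref{lem:flat} to the two-site semigroup and differentiate at $t=0$. We find that $\hat L_{12}^\flat$ is defined and commutes with affine substitutions. For polynomials $h(u,v)$ put
\[
\Lambda_{12}h=\hat L_{12}^\flat\big[h(\beta_1,1-\beta_2)\big](0,1).
\]
Then $\Lambda_{12}1=0$. The substitution $y\mapsto\beta_1+y(\beta_2-\beta_1)$ gives
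\begin{equation}\label{eq:edgeflat}
\hat L_{12}^\flat g(\beta)=\Lambda_{12}\big[g(T_{12}^\top\beta)\big]
\end{equation}
for $\beta_1\ne\beta_2$, and by continuity for all $\beta$.

\emph{Step 4: a) and b) imply c).} Expanding \eqref{eq:R} in the functions $d_\xi$ shows that $R_tg=\hat S(t)^\flat g$ for polynomials $g$. Differentiating at $t=0$, we obtain
\begin{equation}\label{eq:pos}
\sum_{ij\in E}\Lambda_{ij}\big[g(T_{ij}^\top\beta)\big]\ge0\qquad\text{if $g\ge0$ on $[\min\beta,\max\beta]^V$ and $g(\beta)=0$.}
\end{equation}
By affine covariance this holds for all $\beta\in\R^V$.

Let $h\ge0$ be a polynomial on $[0,1]^2$. Take $\beta=\delta_2$ and $g(\beta')=\beta_1'h(\beta_1',1-\beta_2')$. An edge which does not contain $2$ has equal values of $\beta$ at its ends, so it contributes zero to \eqref{eq:pos}. An edge $2k$ with $k\ne1$ leaves $\beta_1=0$ unchanged, so it also contributes zero. Therefore $\Lambda_{12}[uh]\ge0$. The choice $\beta=\one-\delta_1$ and $g(\beta')=(1-\beta_2')h(\beta_1',1-\beta_2')$ gives $\Lambda_{12}[vh]\ge0$ in the same way.

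By the Riesz theorem there are finite measures $\lambda_1,\lambda_2$ on $[0,1]^2$ with $\Lambda_{12}[uh]=\int h\,d\lambda_1$ and $\Lambda_{12}[vh]=\int h\,d\lambda_2$. They satisfy $v\lambda_1=u\lambda_2$. Define $\mu=\lambda_1/u$ on $\{u>0\}$ and $\mu=\lambda_2/v$ on $\{v>0\}$. The two definitions agree on the overlap, and
\[
\lambda_1=a\delta_0+u\mu,\qquad\lambda_2=b\delta_0+v\mu
\]
with $a,b\ge0$. Every polynomial has the form $h(0)+uh_1+vh_2$, so $\Lambda_{12}$ has the form \eqref{eq:levy}. By \eqref{eq:edgeflat}, $\hat L_{12}$ is the associated exchange generator.

\emph{Step 5: c) implies a).} By Lemma \ref{lem:exchange}, $\hat S(t)e_\beta=\E\,e_{M_t^\top\beta}$. So \eqref{eq:R} holds with $R_t(\beta,\cdot)$ the law of $M_t^\top\beta$, which lies in $[\min\beta,\max\beta]^V$. On such a cube the generator of $R_t$ is $\sum_{ij}\Lambda_{ij}[g(T_{ij}^\top\beta)]$ for polynomials $g$. By closedness the same formula holds for $g\in C^1$. This gives \eqref{eq:hidden}.

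\emph{Step 6: the Gamma and Poisson families.} For the Gamma family,
\begin{equation}\label{eq:mom}
\caG d_\xi(\theta)=\prod_i\frac{(\alpha_i)_{\xi_i}}{\xi_i!}\,\theta_i^{\xi_i},\qquad\text{so that}\qquad
\int d_n(|x|)\,d\nu_\theta=\frac{(|\alpha|)_n}{n!}\,\E\langle D,\theta\rangle^n .
\end{equation}
Here $(\alpha)_n$ is the rising factorial and $D$ is Dirichlet$(\alpha)$. Let $\theta'$ have the mixing law in \eqref{eq:prop}, independently of $D$. The law of $|x|$ is conserved, so $\langle D,\theta'\rangle$ has the same moments as the bounded variable $\langle D,\theta\rangle$. It therefore lies in $[\min\theta,\max\theta]$ almost surely. Since $D$ has full support in the simplex, so does every $\theta_i'$.

For the Poisson family, conservation of the first two moments of $|x|$ gives $\sum_i\alpha_i\beta_i'=\sum_i\alpha_i\beta_i$ almost surely. Hence $\max\beta'\le C\max\beta$, and Steps 1 and 2 apply.
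\end{proof}

\begin{remark}
The forward dynamics need not be linear. Take exponential marginals and $\mu=\frac12\delta_{(1/2,0)}+\frac12\delta_{(0,1/2)}$ for the reversed process. In the forward process, at rate one per edge, the poorer site doubles its mass at the expense of the richer one. By Theorem \ref{thm:main} this model propagates mixtures. Along each edge $ij$, the parameter $\theta_i$ is replaced by the harmonic mean of $\theta_i$ and $\theta_j$ at rate $\theta_j/(\theta_i+\theta_j)$.
\end{remark}

\section{Reversible models}\label{sec:rev}

\subsection{Cross-ratio models}\label{sec:cross}

Consider two sites with Gamma marginals of shapes $\alpha_1,\alpha_2$. We use the coordinates
\[
p=\frac u{1-u},\qquad q=\frac v{1-v},\qquad\tau=pq=\frac{uv}{(1-u)(1-v)} .
\]
Thus $\tau$ is the cross-ratio of the entries of $T_{uv}$. We define measures $\mu_\tau$ for $\tau\in[0,\infty]$ as follows.
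\begin{itemize}
\item For $0<\tau<\infty$, $\mu_\tau$ lives on the curve $q=\tau/p$ and is proportional to
\[
(1+p)^{-\alpha_1}(1+\tau/p)^{-\alpha_2}\,\frac{dp}p .
\]
\item For $\tau=0$,
\[
\mu_0=(1-u)^{\alpha_1-1}\frac{du}u\,\delta_0(dv)+\delta_0(du)\,(1-v)^{\alpha_2-1}\frac{dv}v .
\]
\item For $\tau=\infty$ and $\alpha_1<\alpha_2$, $\mu_\infty$ is proportional to the law of $(1,B)$ with $B\sim\mathrm{Beta}(\alpha_1,\alpha_2-\alpha_1)$. The case $\alpha_1>\alpha_2$ is symmetric. For $\alpha_1=\alpha_2$, $\mu_\infty$ is proportional to $\delta_{(1,1)}$.
\end{itemize}
The constants are fixed by $\alpha_1\int u\,d\mu_\tau=1$. A \emph{cross-ratio generator} is an exchange generator with
\begin{equation}\label{eq:LK}
a=b=0,\qquad\mu=\int_{[0,\infty]}\mu_\tau\,\Pi(d\tau),
\end{equation}
where $\Pi$ is a finite measure. The $\mu_\tau$ are carried by disjoint sets, so $\Pi$ is unique.

The choice $\Pi=\delta_0$ gives the harmonic models. For $\Pi=\delta_1$ we have $v=1-u\sim\mathrm{Beta}(\alpha_1,\alpha_2)$, which gives the generalized KMP models. The immediate exchange models \cite{GRS,KQS} have independent $u\sim\mathrm{Beta}(\kappa,\alpha_1-\kappa)$ and $v\sim\mathrm{Beta}(\kappa,\alpha_2-\kappa)$. They correspond to absolutely continuous measures $\Pi$.

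For $c>0$ put
\[
\Phi_c(u,v)=\Big(\frac{cu}{1-u+cu},\frac{v/c}{1-v+v/c}\Big),\qquad J_c=(1-u+cu)^{-\alpha_1}(1-v+v/c)^{-\alpha_2},
\]
and $\Lambda^ch=\Lambda[J_c\cdot(h\circ\Phi_c)]$. Let $c=\beta_2/\beta_1$ and $\beta'=T_{uv}^\top\beta$. A direct computation gives $Z(\beta')/Z(\beta)=J_c$ and $\theta'=T^\top_{\Phi_c(u,v)}\theta$. In the variable $\theta$, the generator \eqref{eq:hidden} for one edge is therefore
\begin{equation}\label{eq:hiddentheta}
\loc g(\theta)=\Lambda^c\big[g(T^\top\theta)\big],\qquad c=\beta_2/\beta_1 .
\end{equation}

\begin{lemma}\label{lem:cross}
For an exchange generator $L$ with L\'evy functional $\Lambda$, the following are equivalent:
\begin{itemize}
\item[a)] $L$ is reversible for the Gamma family;
\item[b)] $\Lambda^c=\Lambda$ for all $c>0$;
\item[c)] $L$ is a cross-ratio generator.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{a) implies b).} By Theorem \ref{thm:main}, $\caG L=\loc\caG$ on polynomials, with $\loc$ as in \eqref{eq:hiddentheta}. By \eqref{eq:mom}, $\caG$ maps $\caP_n$ bijectively onto the polynomials in $\theta$ of degree at most $n$. So $\loc$ preserves degrees.

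Apply $\loc$ to $\theta'\mapsto(\theta_1'-\theta_1)^j(\theta_2'-\theta_2)^k$, expanded binomially, and evaluate at $\theta$. We find that
\[
(-1)^k(\theta_2-\theta_1)^{j+k}\,\Lambda^c[u^jv^k]
\]
is a polynomial in $\theta$ of degree at most $j+k$. The last factor is continuous in $c$, so this polynomial vanishes to order $j+k$ on the diagonal. It is thus a constant multiple of $(\theta_2-\theta_1)^{j+k}$. Hence $\Lambda^c[u^jv^k]$ does not depend on $c$. Since $\Lambda^1=\Lambda$ and polynomials are dense in $C^1$, b) follows.

\emph{b) implies a).} We have $e_\sigma e_\beta=e_{\sigma\oplus\beta}$, where $\sigma\oplus\beta$ is $\sigma+\beta$ in the continuous case and $\sigma+\beta-\sigma\beta$ in the discrete case. This operation is affine in each argument. With $A_{kl}=\sigma_k\oplus\beta_l$ we get
\[
\int e_\sigma\,Le_\beta\,dm=\Lambda\big[Z(\sigma\oplus T^\top\beta)\big]=A_{11}^{-\alpha_1}A_{22}^{-\alpha_2}\,\psi\Big(\frac{A_{12}}{A_{11}},\frac{A_{21}}{A_{22}}\Big),
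\]
where $\psi(c_1,c_2)=\Lambda[(1-u+c_1u)^{-\alpha_1}(1-v+c_2v)^{-\alpha_2}]$. Property b) gives $\psi(cc_1,c_2/c)=\psi(c_1,c_2)$, so $\psi$ depends only on $c_1c_2$. Exchanging $\sigma$ and $\beta$ transposes $A$, and therefore leaves the integral unchanged.

Differentiate in $\sigma$ and $\beta$ at a constant vector in the interior of $I^2$. This shows that $L$ is symmetric on polynomials with respect to a homogeneous product measure of the family. The same then holds for $e^{tL}$. Polynomials are dense in $L^2$ of this measure, which gives a).

\emph{b) is equivalent to c).} Testing b) on $uh$, $vh$ and $1$, we see that it is equivalent to
\begin{equation}\label{eq:three}
a=b=0,\qquad(\Phi_c)_*(J_c\,\mu)=\mu,\qquad\Lambda J_c=0\qquad\text{for all }c>0 .
\end{equation}
Indeed, the two drift coefficients of $\Lambda^c$ are $ca$ and $b/c$. In the coordinates $(p,q)$ we have $\Phi_c(p,q)=(cp,q/c)$. We solve the middle equation on each of the following invariant parts of the square.
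\begin{itemize}
\item On $[0,1)^2\setminus\{0\}$ we have $J_c=W/(W\circ\Phi_c)$ with $W=(1+p)^{\alpha_1}(1+q)^{\alpha_2}$. The equation says that $W\mu$ is $\Phi_c$-invariant. By uniqueness of Haar measure, on the open square $W\mu$ is the product of $dp/p$ with a measure in $\tau$. On the two axes it equals $k_1\,dp/p$ and $k_2\,dq/q$ for constants $k_1,k_2\ge0$.
\item On $\{u=1,\,0<v<1\}$ the same argument applies with $W=q^{-\alpha_1}(1+q)^{\alpha_2}$. So $\mu$ is a multiple of $v^{\alpha_1-1}(1-v)^{\alpha_2-\alpha_1-1}dv$ there. As $\mu$ is finite on this side, the multiple vanishes unless $\alpha_1<\alpha_2$. The side $v=1$ is symmetric.
\item The corners $(1,0)$, $(0,1)$, $(1,1)$ are fixed points, where $J_c$ equals $c^{-\alpha_1}$, $c^{\alpha_2}$, $c^{\alpha_2-\alpha_1}$ respectively. Only $(1,1)$ can carry an atom, and only if $\alpha_1=\alpha_2$.
\end{itemize}
For $0<\tau\le\infty$ the measure $\mu_\tau$ is finite and solves the middle equation, so $\int(J_c-1)\,d\mu_\tau=0$. By Frullani's integral, the axes contribute $(k_2-k_1)\log c$ to $\Lambda J_c$. The last equation in \eqref{eq:three} therefore means $k_1=k_2$, that is, the part on the axes is a multiple of $\mu_0$.

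Finally, differentiating $\int(J_c-1)\,d\mu_\tau=0$ at $c=1$ gives $\alpha_2\int v\,d\mu_\tau=\alpha_1\int u\,d\mu_\tau=1$. So $\int(u+v)\,d\mu<\infty$ if and only if $\Pi$ is finite.
\end{proof}

\subsection{The classification}

We return to arbitrary marginals. We call the model \emph{reversible} if $S(t)=\hat S(t)$ and each edge generator $L_{ij}$ is reversible for $m_i\otimes m_j$. We delete the edges with $L_{ij}=0$ and assume that the remaining graph is connected.

\begin{theorem}\label{thm:class}
A reversible model propagates mixtures with the maximum principle if and only if one of the following holds.
\begin{itemize}
\item[A)] The marginals form a Gamma family, and every $L_{ij}$ is a cross-ratio generator.
\item[B)] The marginals form a Poisson family, and every $L_{ij}$ is an exchange generator with $\alpha_ia=\alpha_jb$ and with $\mu$ carried by $\{\alpha_iu=\alpha_jv\}$.
\item[C)] The $m_i$ are all proportional, and every $L_{ij}$ swaps $x_i$ and $x_j$ at a constant rate.
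\end{itemize}
All the generators listed are reversible. In cases A) and B) the hidden parameter model has generator
\begin{equation}\label{eq:lin}
\loc g(\theta)=\sum_{ij\in E}\Lambda_{ij}\big[g(T_{ij}^\top\theta)\big].
\end{equation}
In particular, a reversible model with Gamma marginals propagates mixtures if and only if every edge has the form \eqref{eq:LK}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we must find all reversible exchange generators. Fix an edge $12$ with functional $\Lambda$, and put $K_i=\log Z_i$. Invariance of $m_1\otimes m_2$, tested on $e_{(\beta,\beta+\delta)}$, gives
\[
\Lambda\big[\exp\big(K_1(\beta+u\delta)+K_2(\beta+(1-v)\delta)\big)\big]=0 .
\]
At first order in $\delta$ we get $K_1'\Lambda u=K_2'\Lambda v$. Here $K_i'<0$, and $\Lambda u+\Lambda v>0$ because $L_{12}\ne0$. By connectedness, $K_i'=\kappa_iK'$ for one function $K$ and constants $\kappa_i>0$. Moreover $\kappa_1\Lambda u=\kappa_2\Lambda v$. Using this, the second order in $\delta$ becomes
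\begin{equation}\label{eq:ode}
\begin{gathered}
A\,K''=B\,(K')^2,\\
A=\Lambda\big[\kappa_1u(1-u)+\kappa_2v(1-v)\big]\ge0,\qquad B=\Lambda\big[(\kappa_1u-\kappa_2v)^2\big]\ge0 .
\end{gathered}
\end{equation}

If $A=0$, then $a=b=0$, the measure $\mu$ lives on the corners, and $B=0$. So $\mu$ is a multiple of $\delta_{(1,1)}$ and $\kappa_1=\kappa_2$. If this happens on every edge, we are in case C).

Otherwise $K''=\gamma(K')^2$ for some $\gamma\ge0$. If $\gamma>0$, then $Z_i(\beta)=C_i(\beta+\beta_0)^{-\kappa_i/\gamma}$ with $\beta_0\ge0$. This is a Gamma family, and Lemma \ref{lem:cross} gives A). If $\gamma=0$, then $Z_i(\beta)=C_ie^{-\alpha_i\beta}$ with $\alpha_i$ proportional to $\kappa_i$. In the continuous case $m_i$ would be a point mass, which is excluded. In the discrete case this is a Poisson family. Then $B=0$ on every edge by \eqref{eq:ode}, which gives B).

Conversely, the generators in A) are reversible by Lemma \ref{lem:cross}, and \eqref{eq:lin} follows from \eqref{eq:hiddentheta} and $\Lambda^c=\Lambda$. In case B), let $\alpha_1u=\alpha_2v$. Then $\int e_\sigma P_Te_\beta\,dm=Z(\sigma\oplus T^\top\beta)$ is symmetric in $\sigma$ and $\beta$, and $Z(T^\top\beta)=Z(\beta)$. The drift is a limit of such jumps. This gives reversibility and \eqref{eq:lin}. Case C) is clearly reversible.
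\end{proof}

The first part of the next corollary shows that the Poisson marginals used for the inclusion process in \cite[Section 4]{GRT} cannot be replaced by its equilibrium marginals. The second part determines the class of models considered in \cite[Section 3.9]{GRT}.

\begin{corollary}
\begin{itemize}
\item[a)] The symmetric inclusion process and the Brownian energy process do not propagate mixtures of their equilibrium marginals.
\item[b)] Consider the continuous model in which each end of an edge sends a fraction $u$ of its mass to the other end at rate $M(du)$, with $0<\int u\,M(du)<\infty$. If it is reversible for a product measure as in Section \ref{sec:setting}, then $M(du)=C(1-u)^{\alpha-1}du/u$ for some $C,\alpha>0$.
\end{itemize}
\end{corollary}

\begin{proof}
a) Both models are reversible for a Gamma family, and $L_{12}d_2(x_2)$ vanishes at $x=(2,0)$. For a non-zero cross-ratio generator this value is a positive multiple of $\int u^2\,d\mu>0$.

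b) The edge generator is an exchange generator with $\mu$ carried by the axes. So we are in case A), and only $\mu_0$ charges the axes.
\end{proof}

\subsection{Adding driving}

Take a model of type A) and add a finite non-empty set of reservoir vertices. Each reservoir $k$ has a shape $\alpha_k$ and a parameter $\theta_k^*>0$, and is joined to one site by a non-zero cross-ratio generator. At every update of this edge, $x_k$ is sampled afresh from the equilibrium marginal with parameter $\theta_k^*$. For $\Pi=\delta_1$ and $\Pi=\delta_0$ these are the reservoirs of \cite[Sections 2.3 and 3.9]{GRT}. The driven hidden parameter model has generator \eqref{eq:lin}, summed over all edges, with $\theta_k$ kept equal to $\theta_k^*$ at the reservoirs.

\begin{theorem}\label{thm:ness}
For every choice of the graph, the shapes and the measures $\Pi_{ij}$, the driven continuous or discrete model satisfies
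\[
\nu_\theta S(t)=\E_\theta\,\nu_{\theta(t)},
\]
where $\theta(t)$ is the driven hidden parameter model. The process $\theta(t)$ has a unique stationary measure $\Xi$, carried by $[\min\theta^*,\max\theta^*]^V$. From every initial configuration, the driven model converges in law to its unique stationary measure $\int\nu_\theta\,\Xi(d\theta)$.
\end{theorem}

\begin{proof}
Construct the processes from Poisson point processes with intensities $dt\otimes\mu_{ij}$. Since $\int(u+v)\,d\mu_{ij}<\infty$, the continuous model and the hidden model solve linear equations driven by noise of finite variation, and the discrete model has finite jump rates. The total mass is bounded by its initial value plus a subordinator with finite moments of all orders. The generators $L$ and $\loc$ preserve degrees, so the semigroups equal $e^{tL}$ and $e^{t\loc}$ on polynomials.

Theorem \ref{thm:class} gives $\caG L_{ij}=\loc_{ij}\caG$ on bulk edges. On a reservoir edge $ik$, apply the same identity to a polynomial which does not depend on $x_k$, and evaluate at $\theta_k=\theta_k^*$. Thus $\caG L=\loc\caG$, and the measures $\nu_\theta S(t)$ and $\E_\theta\nu_{\theta(t)}$ have the same moments. The second one has an exponential moment because $\theta(t)$ is bounded. So the two measures are equal.

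The hidden model is Feller and preserves the cube $[\min\theta^*,\max\theta^*]^V$. It therefore has a stationary measure $\Xi$ there, and $\int\nu_\theta\,\Xi(d\theta)$ is stationary for the driven model.

Now run two copies of a process with the same noise. For the continuous model and the hidden model, the difference at time $t$ is a non-negative random matrix applied to the initial difference. Up to transposition, the mean of this matrix is the transition matrix of a random walk which jumps from $i$ to $j$ at rate $\int u\,d\mu_{ij}>0$ and is killed at the reservoirs. It tends to zero. For the discrete model the two copies differ only by their initial particles, and each of these performs the same killed walk. This proves uniqueness and convergence.
\end{proof}

The explicit steady state of the harmonic chain does not extend to any other model of the class.

\begin{corollary}
Consider the chain $\{1,\dots,N\}$ with reservoirs $0$ and $N+1$, where $\theta_0^*<\theta^*_{N+1}$. Let all shapes equal $\alpha$, and let all edges have the same measure $\Pi$. Then the normalized increments $(\theta_{i+1}-\theta_i)/(\theta_{N+1}^*-\theta_0^*)$ are Dirichlet$(\alpha,\dots,\alpha)$ under $\Xi$ if and only if $\Pi$ is a multiple of $\delta_0$.
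\end{corollary}

\begin{proof}
The ``if'' part is the result of \cite{CFFGR} and \cite[Theorem 3.5]{GRT}. For the converse, normalize $\Lambda u=\Lambda v=1$ and put $\rho=\Lambda[u^2]=\Lambda[v^2]$. With $\kappa_i=\alpha$ and $K=-\log\beta$, equation \eqref{eq:ode} gives $(1+\alpha)\rho=1+\alpha\Lambda[uv]$. On the other hand,
\[
\loc\theta_1^2=2\theta_1(\theta_0+\theta_2-2\theta_1)+\rho\big((\theta_1-\theta_0)^2+(\theta_2-\theta_1)^2\big).
\]
Under the Dirichlet law, the mean of this expression is a positive multiple of $(1+\alpha)\rho-1$. Stationarity forces $\Lambda[uv]=0$, so $\Pi$ is carried by $\{0\}$.
\end{proof}

\section{Hidden parameters without polynomial duality}\label{sec:beyond}

In view of Theorem \ref{thm:main}, one might expect that the maximum principle always follows from propagation of mixtures. We show that this is false, even for reversible models.

Fix $\delta>0$ and consider the discrete marginals given by $m_i(0)=1+\delta$ and $m_i(n)=1$ for $n\ge1$. These are geometric distributions with extra weight at zero. Each edge $ij$ rings at a positive rate. If its total occupation is $r\ge1$, the pair $(x_i,x_j)$ is then replaced by $(k,r-k)$ with probability
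\begin{equation}\label{eq:zi}
\frac{1+\delta\,\one_{\{k=0\}}+\delta\,\one_{\{k=r\}}}{r+1+2\delta},\qquad k=0,\dots,r .
\end{equation}
This is the conditional law of $m_i\otimes m_j$ given the sum, so the model is reversible. For $\delta=0$ it would be the discrete KMP model.

\begin{theorem}\label{thm:beyond}
For every $\delta>0$ and every connected graph with at least one edge, the following hold.
\begin{itemize}
\item[a)] The model \eqref{eq:zi} propagates mixtures.
\item[b)] It violates the maximum principle, and its semigroup does not preserve all the spaces $\caP_n$.
\item[c)] Attach at least one reservoir, acting by \eqref{eq:zi} with a fresh sample from the marginal with parameter $\beta_k^*\in(0,1)$. Then the unique stationary measure is a mixture of the measures $\nu_\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Let $P$ be the kernel \eqref{eq:zi} on two sites, and put $z_i=1-\beta_i$. For all $r=x_1+x_2\ge0$,
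\[
Pe_\beta(x)=\varphi_r(z_1,z_2)=\frac{\sum_{k=0}^rz_1^kz_2^{r-k}+\delta(z_1^r+z_2^r)}{r+1+2\delta}.
\]
We claim that $r\mapsto\varphi_r(z_1,z_2)$ is the moment sequence of a probability measure on $[0,\max(z_1,z_2)]$. By symmetry, homogeneity and continuity it suffices to treat $z_1=1$ and $z_2=z\in(0,1)$. The numerator is then $A-Bz^r$, with
\[
A=\frac1{1-z}+\delta,\qquad B=\frac z{1-z}-\delta .
\]
Since $y^r/(r+1+2\delta)=y^{-1-2\delta}\int_0^yw^{r+2\delta}dw$, we obtain
\[
\varphi_r(1,z)=\int_0^1w^r\,w^{2\delta}\big(A-Bz^{-1-2\delta}\one_{\{w<z\}}\big)\,dw .
\]
This density has total mass $\varphi_0=1$. It is positive provided that
\[
F(z):=(1-z)\big(Az^{1+2\delta}-B\big)=(1+\delta)z^{1+2\delta}-\delta z^{2+2\delta}-(1+\delta)z+\delta
\]
is positive. We have $F(1)=F'(1)=0$ and
\[
F''(z)=2\delta(1+\delta)(1+2\delta)\,z^{2\delta-1}(1-z)>0\qquad(0<z<1).
\]
So $F>0$ on $(0,1)$, which proves the claim.

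As in Proposition \ref{prop:cm}, each edge kernel therefore maps $\nu_\beta$ to a mixture in which $\min\beta$ has not decreased. The semigroup is an average of finite products of edge kernels, and a) follows.

b) We have
\[
Px_1^2=\frac{r(r+1)(2r+1)/6+\delta r^2}{r+1+2\delta}.
\]
At $r=-1-2\delta$ the numerator equals $\frac23\delta(1+\delta)(1+2\delta)\ne0$. So $Px_1^2$ is not a polynomial, and the edge generators are not exchange generators. Now use a) and Theorem \ref{thm:main}.

c) The mixtures with parameters in $[\min\beta^*,1]^V$ form a convex and weakly compact set. By the proof of a), this set is preserved by the bulk kernels and by the reservoir kernels. Any limit point of the time averages of one of its elements is a stationary measure in the set. The driven chain is irreducible, so it has no other stationary measure.
\end{proof}

\begin{remark}
Proposition \ref{prop:cm} is an exact criterion for all marginals. However, we do not have an explicit list of the marginals which admit models without the maximum principle. We also do not compute the mixing measure $\Xi$ of Theorem \ref{thm:ness} for non-harmonic models.
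\end{remark}

\end{document}
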